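\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\matr{\R^{3\times 3}}
\def\SL{\mathsf{SL}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\homo{\mathrm{hom}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}

\title[A short proof of homogenization in finite plasticity]
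{A short proof of homogenization in finite plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Davoli, Gavioli and
Pagliari on the $\Gamma$-limit of the stored energy of a periodic elastoplastic
composite at finite strains. Both $\Gamma$-convergence inequalities are read off
from one computation, the limit of the Dirichlet minima on a grid of intermediate
size. Plastic strains are never modified, so that no geometry of $\SL(3)$ is
involved and the constraint set may be any compact set. The proof uses neither
integral representation nor any earlier homogenization theorem.
\end{abstract}

\maketitle

{\parskip=0em \tableofcontents}

\section{Introduction}

The subject of this note is the effective stored energy of an elastoplastic
composite with a fine periodic structure. For a bounded Lipschitz domain
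$\Omega\subset\R^3$ and a period $\eps>0$, the microscopic energy is
\begin{equation}\label{Feps}
\cF_\eps(y,P)\coloneqq\int_\Omega\Big[
W\Big(\frac{x}{\eps},\nabla y\,P^{-1}\Big)+H\Big(\frac{x}{\eps},P\Big)
+|\nabla P|^q\Big]\dd x .
\end{equation}
Here $y\in W^{1,2}(\Omega;\R^3)$ is the deformation, and the plastic strain
$P\in W^{1,q}(\Omega;K)$, $q>3$, is confined to a compact subset $K$ of
$\SL(3)=\{G\in\matr:\det G=1\}$. The elastic density $W$ acts on
$\nabla y\,P^{-1}$, in accordance with the multiplicative decomposition of the
deformation gradient \cite{Lee}, and $H$ accounts for hardening.
Davoli, Gavioli and Pagliari \cite[Theorem~2.2]{DGP1} computed the
$\Gamma$-limit of \eqref{Feps} as $\eps\to0$. Our purpose is to prove their
result, restated as Theorem~\ref{main} below, by elementary means.

Homogenization in plasticity has mostly been studied at small strains, see for
instance \cite{FG,HS}, while at finite strains there are results for layered
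crystals such as \cite{DFK}. The theorem of \cite{DGP1} covers general periodic
geometries, and it is an ingredient of the analysis of high-contrast media in
\cite{DGP2}. Its original proof follows the localization method. This calls for a
fundamental estimate, hence for a way of joining two plastic strains without
leaving $K$; to this end $\SL(3)$ is given a Finsler metric and $K$ is assumed to
be geodesically convex. The limit is then represented as an integral through the
De Giorgi--Letta criterion. Its density is finally identified by freezing $P$
near a point and invoking the homogenization theorem of Braides \cite{Br} and
M\"uller \cite{Mu}.

We keep the idea of freezing $P$, but use it from the outset. Since the plastic
strains converge uniformly, they can be regarded as slowly varying coefficients,
and there is no need to join them. From this point of view the problem is one of
locally periodic homogenization, for which we refer to
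\cite[Chapter~14]{BrDFr} and \cite{BF,BB}; see also \cite{JS} for the stability
of $\Gamma$-limits under perturbations of the integrand. Quoting results of that
kind would only move the work elsewhere, and we use none of them.

Our argument runs as follows. We pave $\Omega$ with cubes whose side is
infinitesimal and is a large integer multiple of $\eps$, and we minimize the
energy among the deformations that agree with a given $y$ on all the faces.
A pointwise inequality, Lemma~\ref{freeze}, allows us to freeze $\nabla y$ and $P$
simultaneously in each cube, and what is left is exactly the cell problem. Hence
the minima converge to the homogenized energy (Proposition~\ref{grid}). The upper
bound follows because almost minimizers tend to $y$, by Poincar\'e's inequality.
The lower bound follows because one cut-off turns any sequence converging to $y$
into a sequence of competitors, if the grid is coarse enough compared with the
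rate of convergence.

The ingredients have a long history. The subadditivity of the cell problem and the
pasting of its almost minimizers go back to \cite{Br,Mu}, and the choice of the
cut-off is De Giorgi's slicing device \cite{DG}. That $\Gamma$-limits are
determined by Dirichlet minima on small cubes is the theme of \cite{DMM,BFM,AHM}.
Direct proofs of nonconvex homogenization theorems are found in \cite{Mu}, in
\cite{AM} (by blow-up) and in \cite{CDD} (by unfolding). The gain here comes from
letting the grid shrink together with $\eps$ and treating $\nabla y$ as one more
coefficient: no piecewise affine approximation, blow-up or diagonal argument is
then required. Beyond integration theory and weak compactness, the proof of
Theorem~\ref{main} relies only on the inequalities of Poincar\'e and Morrey.

\subsection*{Outline}
Section~\ref{sec:math} lists the hypotheses and states the results.
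Section~\ref{sec:pre} contains two elementary lemmas on the energy densities.
In Section~\ref{sec:proof} we prove the theorem and deduce the convergence of
minimum problems.

\section{Mathematical setting and results}\label{sec:math}

We fix $q>3$, a nonempty bounded open set $\Omega\subset\R^3$ with Lipschitz
boundary, and a nonempty compact set $K\subset\SL(3)$. We write $|\cdot|$ both for
Euclidean norms and for the Lebesgue measure, and we put $Q\coloneqq[0,1)^3$.
By Morrey's embedding, maps in $W^{1,q}(\Omega;K)$ are identified with continuous
maps from $\overline\Omega$ to $K$.

The elastic density $W\colon\R^3\times\matr\to[0,+\infty)$ is subject to the
following conditions, where $c_1,c_2,c_3$ are positive constants and the
inequalities hold for a.e.\ $x\in\R^3$ and all $F,F'\in\matr$.
\begin{enumerate}[label=\textbf{E\arabic*:},ref={E\arabic*}]
\item\label{E1} $W$ is measurable and $Q$-periodic in $x$.
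\item\label{E2} $c_1|F|^2\le W(x,F)\le c_2(1+|F|^2)$.
\item\label{E3} $|W(x,F)-W(x,F')|\le c_3(1+|F|+|F'|)\,|F-F'|$.
\end{enumerate}
The hardening is understood to be $+\infty$ outside $K$, so that only its
restriction $H\colon\R^3\times K\to[0,+\infty)$ matters. We require the following.
\begin{enumerate}[label=\textbf{H\arabic*:},ref={H\arabic*}]
\item\label{H1} $H$ is measurable and $Q$-periodic in $x$.
\item\label{H2} There is $L>0$ such that $|H(x,G)-H(x,G')|\le L|G-G'|$ for
a.e.\ $x\in\R^3$ and all $G,G'\in K$.
\end{enumerate}
These are the hypotheses of \cite{DGP1}, except that $K$ need not be geodesically
convex, nor a neighborhood of the identity.

The functional $\cF_\eps$ is defined on
$L^2(\Omega;\R^3)\times L^q(\Omega;\SL(3))$: it is given by \eqref{Feps} on
\[
\mathcal D\coloneqq W^{1,2}(\Omega;\R^3)\times W^{1,q}(\Omega;K),
\]
and it equals $+\infty$ elsewhere. The notation
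$(y_k,P_k)\stackrel{\tau}{\to}(y,P)$ means that $y_k\to y$ in $L^2(\Omega;\R^3)$
and $P_k\to P$ uniformly. Given a sequence $\eps_k\to0^+$, we abbreviate
$\cF_{\eps_k}$ to $\cF_k$.

\begin{definition}
A functional $\cF$ is the \emph{$\Gamma(\tau)$-limit} of $\cF_\eps$ if, whatever
the sequence $\eps_k\to0^+$ and the pair $(y,P)$,
\begin{enumerate}
\item (lower bound) $\cF(y,P)\le\liminf_k\cF_k(y_k,P_k)$ whenever
$(y_k,P_k)\stackrel{\tau}{\to}(y,P)$;
\item (upper bound) $\limsup_k\cF_k(y_k,P_k)\le\cF(y,P)$ for some
$(y_k,P_k)\stackrel{\tau}{\to}(y,P)$, called a recovery sequence.
\end{enumerate}
\end{definition}

For $F\in\matr$, $G\in K$ and $\lambda>0$ we set
\begin{gather*}
W_\lambda(F,G)\coloneqq\frac1{\lambda^3}\inf\bigg\{
\int_{(0,\lambda)^3}W\big(x,(F+\nabla v)G^{-1}\big)\dd x:
v\in W^{1,2}_0((0,\lambda)^3;\R^3)\bigg\},\\
H_\homo(G)\coloneqq\int_Q H(x,G)\dd x .
\end{gather*}

\begin{theorem}\label{main}
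Assume \ref{E1}--\ref{E3} and \ref{H1}--\ref{H2}. Then
$W_\homo(F,G)\coloneqq\lim_{\lambda\to+\infty}W_\lambda(F,G)$ exists and is finite
for all $(F,G)\in\matr\times K$, and the $\Gamma(\tau)$-limit of $\cF_\eps$ is
\[
\cF(y,P)\coloneqq
\begin{cases}
\displaystyle\int_\Omega\big[W_\homo(\nabla y,P)+H_\homo(P)+|\nabla P|^q\big]\dd x
&\text{if }(y,P)\in\mathcal D,\\[6pt]
+\infty&\text{otherwise.}
\end{cases}
\]
Moreover, each $(y,P)\in\mathcal D$ has a recovery sequence of the form
$(y+v_k,P)$ with $v_k\in W^{1,2}_0(\Omega;\R^3)$.
\end{theorem}

By \ref{H2}, either $H_\homo$ is finite on $K$, as it is in \cite{DGP1}, or it is
identically $+\infty$. The theorem holds in both cases. Its last assertion takes
care of boundary conditions, and we recover \cite[Corollary~2.3]{DGP1} for an
arbitrary Dirichlet datum.

\begin{coro}\label{cor}
Assume in addition that $H_\homo$ is finite, and let $\eps_k\to0^+$.
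\begin{enumerate}[label=(\roman*)]
\item If $\sup_k\big(\|y_k\|_{L^2}+\cF_k(y_k,P_k)\big)<+\infty$, then a
subsequence of $\{(y_k,P_k)\}$ $\tau$-converges to an element of $\mathcal D$.
\item For $y_0\in W^{1,2}(\Omega;\R^3)$, let
$\mathcal D_0\coloneqq\{(y,P)\in\mathcal D:y-y_0\in W^{1,2}_0(\Omega;\R^3)\}$.
Then $\inf_{\mathcal D_0}\cF_k\to\min_{\mathcal D_0}\cF$. If
$(y_k,P_k)\in\mathcal D_0$ and $\cF_k(y_k,P_k)-\inf_{\mathcal D_0}\cF_k\to0$, then
a subsequence $\tau$-converges to a minimizer of $\cF$ in $\mathcal D_0$.
\end{enumerate}
\end{coro}

\section{Preliminaries}\label{sec:pre}

From now on, $c$ and $C$ denote positive constants that depend only on
$c_1,c_2,c_3,L$ and $K$.

\subsection{The microscopic density}\label{sec:density}
It is enough to prove Theorem~\ref{main} when $H$ is bounded. Indeed, the
function $\theta(x)\coloneqq\inf_{G\in K}H(x,G)$ is measurable, nonnegative and
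periodic, and $H-\theta$ satisfies \ref{H1}--\ref{H2} and
$0\le H-\theta\le L\operatorname{diam}K$. Replacing $H-\theta$ by $H$ adds to
$\cF_\eps$ and $\cF$, respectively, the nonnegative constants
\[
\int_\Omega\theta\Big(\frac x\eps\Big)\dd x
\qquad\text{and}\qquad|\Omega|\int_Q\theta\dd x .
\]
The first tends to the second in $[0,+\infty]$, as one sees by counting the
periodicity cells contained in $\Omega$ and those meeting $\Omega$, since
$|\partial\Omega|=0$. Both the lower and the upper bound are therefore preserved.

We thus assume that $0\le H\le C$, and we merge the two densities into
\[
f(x,F,G)\coloneqq W(x,FG^{-1})+H(x,G).
\]
As $K$ is a compact set of invertible matrices, $|G|+|G^{-1}|\le C$ on $K$, and
\ref{E2} gives
\begin{equation}\label{growth}
c|F|^2\le f(x,F,G)\le C(1+|F|^2).
\end{equation}
We express the continuity of $f$ in a form whose error term is unchanged when the
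same matrix is added to $F$ and $F'$. This is what lets it pass through
minimization.

\begin{lemma}\label{freeze}
For a.e.\ $x$, all $\delta\in(0,1]$, all $F,F'\in\matr$ and all $G,G'\in K$ with
$|G-G'|\le\delta$,
\[
f(x,F',G')\le(1+C\delta)f(x,F,G)+C\delta+\frac C\delta|F-F'|^2 .
\]
\end{lemma}

\begin{proof}
Let $A\coloneqq FG^{-1}$ and $A'\coloneqq F'(G')^{-1}$. Then
$A'-A=\big(F'-F+A(G-G')\big)(G')^{-1}$, so that
$|A'-A|\le C(|F-F'|+\delta|A|)$. By \ref{E3} and Young's inequality,
\begin{align*}
W(x,A')-W(x,A)&\le c_3\big(1+2|A|+|A'-A|\big)|A'-A|\\
&\le C\delta(1+|A|^2)+\frac C\delta|A'-A|^2
\le C\delta(1+|A|^2)+\frac C\delta|F-F'|^2 .
\end{align*}
It remains to note that $c_1|A|^2\le f(x,F,G)$ and
$H(x,G')-H(x,G)\le L\delta$.
\end{proof}

\subsection{The cell problem}
The next lemma is classical \cite{Br,Mu}; we include its proof.

\begin{lemma}\label{cell}
The functions $W_\lambda$ are Borel, satisfy
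$0\le W_\lambda(F,G)\le C(1+|F|^2)$, and converge pointwise as
$\lambda\to+\infty$.
\end{lemma}

\begin{proof}
By \ref{E3}, $W_\lambda$ is an infimum of continuous functions of $(F,G)$, hence
it is upper semicontinuous. Fix $(F,G)$, drop it from the notation, and let
$\Lambda\coloneqq c_2(1+|FG^{-1}|^2)$. The competitor $v=0$ gives
$W_\lambda\le\Lambda$. Extending competitors by zero, or repeating them
periodically, we find
\[
\mu^3W_\mu\le\lambda^3W_\lambda+\Lambda(\mu^3-\lambda^3)\quad(\lambda\le\mu),
\qquad W_{mn}\le W_n\quad(m,n\in\N).
\]
Put $w\coloneqq\inf_{n\in\N}W_n$. For $n\in\N$, $\lambda\ge n$ and
$m\coloneqq\lfloor\lambda/n\rfloor$, it follows that
\[
\lceil\lambda\rceil^3w-\Lambda\big(\lceil\lambda\rceil^3-\lambda^3\big)
\le\lambda^3W_\lambda\le(mn)^3W_n+\Lambda\big(\lambda^3-(mn)^3\big).
\]
Dividing by $\lambda^3$, we get
$w\le\liminf_\lambda W_\lambda\le\limsup_\lambda W_\lambda\le W_n$ for every $n$,
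that is, $W_\lambda\to w$.
\end{proof}

We write $f_n\coloneqq W_n+H_\homo$ and $f_\homo\coloneqq W_\homo+H_\homo$.
If $n\in\N$ and $R=n\eps(\zeta+(0,1)^3)$ with $\zeta\in\Z^3$, then periodicity
and the substitution $v(x)=\eps\,\tilde v(x/\eps-n\zeta)$ yield
\begin{equation}\label{scaling}
\inf_{v\in W^{1,2}_0(R;\R^3)}\int_Rf\Big(\frac x\eps,F+\nabla v,G\Big)\dd x
=|R|\,f_n(F,G).
\end{equation}

\section{Homogenization in finite plasticity}\label{sec:proof}

We fix a sequence $\eps_k\to0^+$ and set the term $|\nabla P|^q$ aside by defining
\[
\cE_k(y,P)\coloneqq\int_\Omega f\Big(\frac x{\eps_k},\nabla y,P\Big)\dd x,
\qquad
\cE(y,P)\coloneqq\int_\Omega f_\homo(\nabla y,P)\dd x .
\]

\subsection{Dirichlet problems on a grid}
Consider any sequence of positive integers $n_k$ such that
\begin{equation}\label{meso}
n_k\to+\infty,\qquad h_k\coloneqq n_k\eps_k\to0 .
\end{equation}
Let $\cR_k$ be the family of those open cubes $h_k(\zeta+(0,1)^3)$,
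$\zeta\in\Z^3$, that are contained in $\Omega$, and let $\Omega_k$ be their union.
Almost every point of $\Omega$ lies in $\Omega_k$ for all large $k$, so
$|\Omega\setminus\Omega_k|\to0$. We denote by
$X_k\subset W^{1,2}_0(\Omega;\R^3)$ the space of maps that belong to
$W^{1,2}_0(R;\R^3)$ on each $R\in\cR_k$ and vanish outside $\Omega_k$.

\begin{proposition}\label{grid}
Assume \eqref{meso}. Let $(y,P)\in\mathcal D$, and let
$P_k\in W^{1,q}(\Omega;K)$ converge uniformly to $P$. Then
\[
\lim_{k\to+\infty}\ \inf_{v\in X_k}\cE_k(y+v,P_k)=\cE(y,P).
\]
\end{proposition}

\begin{proof}
The infimum splits over the cubes: it equals
\[
\sum_{R\in\cR_k}m_k(R)
+\int_{\Omega\setminus\Omega_k}f\Big(\frac x{\eps_k},\nabla y,P_k\Big)\dd x,
\qquad
m_k(R)\coloneqq\inf_{v\in W^{1,2}_0(R;\R^3)}
\int_Rf\Big(\frac x{\eps_k},\nabla y+\nabla v,P_k\Big)\dd x .
\]
The integral over $\Omega\setminus\Omega_k$ tends to $0$ by \eqref{growth}. We
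compare
\[
a_k\coloneqq\sum_{R\in\cR_k}m_k(R)\qquad\text{with}\qquad
b_k\coloneqq\int_{\Omega_k}f_{n_k}(\nabla y,P)\dd x ,
\]
noting that $b_k\to\cE(y,P)$ by Lemma~\ref{cell} and dominated convergence.

Extend the field $\nabla y$ by zero outside $\Omega$. Translations are continuous
in $L^2(\R^3)$, and so
\[
\omega_k^2\coloneqq\sum_{R\in\cR_k}\frac1{|R|}\int_R\int_R
|\nabla y(x)-\nabla y(z)|^2\dd x\dd z
\le8\sup_{|\xi|\le2h_k}\|\nabla y(\cdot+\xi)-\nabla y\|_{L^2(\R^3)}^2\to0 .
\]
Since $P$ is uniformly continuous and $P_k\to P$ uniformly, we can choose
$\delta_k\to0^+$ such that $\omega_k\le\delta_k$, and
$|P_k(x)-P(z)|\le\delta_k$ whenever $x$ and $z$ lie in the same cube of $\cR_k$.
Let $k$ be so large that $\delta_k\le1$.

Fix $R\in\cR_k$ and $z\in R$. For $v\in W^{1,2}_0(R;\R^3)$ we apply
Lemma~\ref{freeze} at the point $x/\eps_k$, in both orders, to the pairs
\[
\big(\nabla y(x)+\nabla v(x),P_k(x)\big)\qquad\text{and}\qquad
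\big(\nabla y(z)+\nabla v(x),P(z)\big).
\]
We integrate over $x\in R$ and take the infimum over $v$. By \eqref{scaling},
\begin{align*}
m_k(R)&\le(1+C\delta_k)\,|R|\,f_{n_k}(\nabla y(z),P(z))+e_k(R,z),\\
|R|\,f_{n_k}(\nabla y(z),P(z))&\le(1+C\delta_k)\,m_k(R)+e_k(R,z),
\end{align*}
where
$e_k(R,z)\coloneqq C\delta_k|R|+C\delta_k^{-1}\int_R|\nabla y(x)-\nabla y(z)|^2\dd x$.
Averaging over $z\in R$, summing over $R$ and using $\omega_k\le\delta_k$, we
arrive at
\[
a_k\le(1+C\delta_k)\,b_k+C\delta_k(|\Omega|+1),\qquad
b_k\le(1+C\delta_k)\,a_k+C\delta_k(|\Omega|+1).
\]
Hence $a_k\to\cE(y,P)$.
\end{proof}

\subsection{Identification of the $\Gamma$-limit}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement on $W_\homo$ is contained in Lemma~\ref{cell}.

\smallskip\noindent\textit{Upper bound.}
There is nothing to prove unless $(y,P)\in\mathcal D$. Take
$n_k\coloneqq\lceil\eps_k^{-1/2}\rceil$ and $P_k\coloneqq P$.
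Proposition~\ref{grid} provides $v_k\in X_k$ with
$\cE_k(y+v_k,P)\to\cE(y,P)$, that is, $\cF_k(y+v_k,P)\to\cF(y,P)$.
By \eqref{growth}, $\{\nabla v_k\}$ is bounded in $L^2$, and Poincar\'e's
inequality on each cube gives $\|v_k\|_{L^2}\le h_k\|\nabla v_k\|_{L^2}\to0$.
Thus $(y+v_k,P)$ is a recovery sequence of the required form.

\smallskip\noindent\textit{Lower bound.}
Let $(y_k,P_k)\stackrel{\tau}{\to}(y,P)$. Passing to a subsequence, we may assume
that the energies $\cF_k(y_k,P_k)$ are bounded and convergent. By \eqref{growth},
$\{y_k\}$ is bounded in $W^{1,2}$ and $\{P_k\}$ is bounded in $W^{1,q}$. As $K$ is
closed, we infer that $(y,P)\in\mathcal D$, and
$\int_\Omega|\nabla P|^q\dd x\le\liminf_k\int_\Omega|\nabla P_k|^q\dd x$ by weak
lower semicontinuity. It remains to show that
\begin{equation}\label{liminf}
\cE(y,P)\le\liminf_{k\to+\infty}\cE_k(y_k,P_k).
\end{equation}

We adapt the grid to the rate of convergence by setting
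\[
u_k\coloneqq y_k-y,\qquad r_k\coloneqq\eps_k+\|u_k\|_{L^2},\qquad
n_k\coloneqq\big\lceil\sqrt{r_k}/\eps_k\big\rceil .
\]
Then $n_k\ge\eps_k^{-1/2}$ and $\sqrt{r_k}\le h_k\le\sqrt{r_k}+\eps_k$. Therefore
\eqref{meso} holds and $r_k/h_k\to0$. Moreover, the functions
$g_k\coloneqq|\nabla u_k|^2+r_k^{-2}|u_k|^2$ satisfy $\int_\Omega g_k\dd x\le M$
for some $M$ independent of $k$.

Let $d_k(x)\coloneqq\operatorname{dist}(x,\R^3\setminus\Omega_k)$; on a cube
$R\in\cR_k$, this is the distance from $\partial R$. Fix $N\in\N$. The layers
$\{jr_k<d_k\le(j+1)r_k\}$, $j=1,\dots,N$, are disjoint, so one of them, which we
call $T_k$ and whose index we call $j_k$, satisfies $\int_{T_k}g_k\dd x\le M/N$.
Define
\[
\varphi_k\coloneqq\min\Big\{1,\Big(\frac{d_k}{r_k}-j_k\Big)^+\Big\},\qquad
v_k\coloneqq\varphi_ku_k,\qquad
S_k\coloneqq\{x\in\Omega:d_k(x)\le(j_k+1)r_k\}.
\]
The function $\varphi_k$ is $r_k^{-1}$-Lipschitz and has compact support in
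$\Omega_k$, whence $v_k\in X_k$. We have $y+v_k=y_k$ on $\Omega\setminus S_k$,
$v_k=0$ on $S_k\setminus T_k$, and $|\nabla v_k|^2\le2g_k$ a.e.\ on $T_k$.
Consequently, by \eqref{growth},
\[
\inf_{v\in X_k}\cE_k(y+v,P_k)\le\cE_k(y+v_k,P_k)
\le\cE_k(y_k,P_k)+C\int_{S_k}(1+|\nabla y|^2)\dd x+\frac{CM}N .
\]
The integral over $S_k$ tends to $0$, because
\[
|S_k|\le|\Omega\setminus\Omega_k|+6(N+1)\frac{r_k}{h_k}|\Omega|\to0 .
\]
Proposition~\ref{grid} now yields
$\cE(y,P)\le\liminf_k\cE_k(y_k,P_k)+CM/N$, and \eqref{liminf} follows as
$N\to+\infty$.
\end{proof}

\begin{remark}
For $K=\{I\}$ and $H=0$, the above is a proof of the Braides--M\"uller theorem
under \ref{E1}--\ref{E3}. Note also that the constraint $\det G=1$ was used only
to know that the matrices in $K$ are invertible.
\end{remark}

\subsection{Convergence of minimum problems}

\begin{proof}[Proof of Corollary~\ref{cor}]
\textit{(i)} By the lower bound in \eqref{growth}, which does not require $H$ to
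be bounded, $\{(y_k,P_k)\}$ is bounded in $W^{1,2}\times W^{1,q}$. The compact
embeddings of Rellich and Morrey give the claim.

\textit{(ii)} Let $\{(y_k,P_k)\}$ be as in the statement. Comparison with
$(y_0,G)$, for a constant $G\in K$, shows that the energies $\cF_k(y_k,P_k)$ are
bounded, and Poincar\'e's inequality then bounds $\{y_k\}$ in $W^{1,2}$. By (i), a
subsequence $\tau$-converges to some $(y,P)$, which lies in $\mathcal D_0$ because
$y_0+W^{1,2}_0(\Omega;\R^3)$ is weakly closed. By Theorem~\ref{main}, every
$(\tilde y,\tilde P)\in\mathcal D_0$ has a recovery sequence in $\mathcal D_0$.
Along the subsequence we thus have
\[
\cF(y,P)\le\liminf_{k\to+\infty}\,\inf_{\mathcal D_0}\cF_k
\le\limsup_{k\to+\infty}\,\inf_{\mathcal D_0}\cF_k\le\cF(\tilde y,\tilde P).
\]
So $(y,P)$ is a minimizer, and the choice $(\tilde y,\tilde P)=(y,P)$ shows that
the infima converge to the minimum along the subsequence. Since the argument
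applies to any subsequence of $\{\eps_k\}$, the whole sequence of infima
converges.
\end{proof}

\end{document}
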